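\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lin}{\mathcal{L}}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{A $2^{2(k-1)/7}$ Lower Bound on the Sub-Packetization of\\ Minimum Storage Regenerating Codes with Two Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code with two parities stores $k$ data vectors of length $\ell$ on $k+2$ nodes. It survives any two erasures, and it rebuilds a lost data node from $\ell/2$ field elements per surviving node. Such codes exist with sub-packetization $\ell=2^{k/3}$. Alrabiah and Guruswami conjectured that this is optimal up to a constant factor, and proved $\ell\ge(4/3)^{(k-1)/2}\approx 2^{0.207(k-1)}$.

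\smallskip We prove $\ell\ge 2^{2(k-1)/7}\approx 2^{0.285(k-1)}$ for linear codes with linear repair over every field. We also prove the conjectured bound on MSR subspace families exactly in dimension $8$; it was known in dimensions $2$ and $4$. The proof studies spaces of linear maps that factor through a common auxiliary space. A second factorization of the same maps shows that, until these spaces are large, the repair subspaces cannot all make them grow at the slowest possible rate. The full conjecture remains open.
\end{abstract}

\section{Introduction}

When a node of an erasure-coded storage system fails, its contents must be recomputed from data sent by the other nodes. Consider an MDS code with $k$ data nodes and $r$ parity nodes, each holding $\ell$ field elements. If all surviving nodes help, they must send $\ell/r$ elements each on average~\cite{DGWWR10}. Codes that meet this bound are called \emph{minimum storage regenerating} (MSR). Their main cost is the \emph{sub-packetization} $\ell$, which for fixed $r$ must grow exponentially with $k$~\cite{AG}.

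The rate of this growth is unknown for every $r\ge2$. The best constructions have $k=(r+1)\log_r\ell$~\cite{WTB12}, and Alrabiah and Guruswami~\cite{AG} conjectured that $k\le(r+1)\log_r\ell+O(1)$ always holds. This paper treats $r=2$, the redundancy of RAID-6. All logarithms written $\log$ are to base $2$.

\smallskip\noindent\textbf{Example.}
The conjectured constant $3$ comes from the plane. Take three distinct lines $H_1,H_2,H_3$ in $\F^2$, where $|\F|>2$. For each $i$, there is an invertible map $\Phi_i$ that has the other two lines as eigenspaces and moves $H_i$. Placing one copy of this configuration in each factor of $(\F^2)^{\otimes m}$ gives $3m$ half-dimensional subspaces of $\F^{2^m}$. Each can be moved to a complement of itself while all the others stay fixed. A collection with this property is an \emph{MSR subspace family} (Definition~\ref{def:family}), and every MSR code yields one.

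\smallskip\noindent\textbf{Results.}
The bound of~\cite{AG} allows families of size about $4.82\log\ell$. We lower this to less than $3.5\log\ell$.

\begin{theorem}\label{thm:main}
Over any field, every $(k+2,k,\ell)$-MSR code satisfies
\[ \ell\ \ge\ 2^{2(k-1)/7}. \]
\end{theorem}

By puncturing, the same bound holds for linear MSR codes of any length that repair from any $k+1$ helpers. The method also gives exact answers in small dimensions.

\begin{theorem}\label{thm:small}
Let $|\F|>2$. For $\ell=2,4,8$, the largest $(\ell,2)_\F$-MSR subspace family has exactly $3\log\ell$ members.
\end{theorem}

The case $\ell=4$ was proved by Ihringer~\cite{Ihr23} using finite geometry. The case $\ell=8$ appears to be new.

These results fall short of the conjecture in two ways. The constant is just under $7/2$ rather than $3$, and we prove nothing for $r\ge3$.

\smallskip\noindent\textbf{Outline of the proof.}
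The argument of~\cite{AG} follows the dimension of the space of maps that preserve a set of subspaces. That dimension changes by a factor of at least $4/3$ per subspace. We follow a different quantity. We take maps $f:\F^\ell\to X$ and $a:X\to\F^\ell$, through an auxiliary space $X$, such that every product $af$ preserves the subspaces. We call this a \emph{bridge}. Its \emph{value} counts the maps on each side per dimension of $X$.

Releasing a subspace $H_j$ lets us apply $\Phi_j$ on both sides. After we pass to a suitable subquotient of $X$, the value is multiplied by at least $3-p_j-q_j$. Here $p_j$ and $q_j$ are the proportions of maps on the two sides for which growth is not guaranteed, and $p_j+q_j\le1$. The best value runs from at least $\ell^{-2}$ to at most $\ell^2$, so this gives the bound $4\log\ell$.

To go further we must show that $p_j+q_j$ cannot be close to $1$ for every $j$. The products $af$ have a second factorization, in which $a$ indexes the incoming maps and $f$ the outgoing ones. Comparing it with the best bridge bounds $\sum_j(p_j+q_j)$ by the logarithm of the total growth so far. So in the early steps we can always release a subspace that gives a factor well above $2$.

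\section{Prior and Related Work}

\noindent\textbf{Constructions.}
Wang, Tamo and Bruck~\cite{WTB12} built MSR codes with $k=(r+1)\log_r\ell$ and optimal repair of the data nodes. A version of their subspace families over every field with more than two elements is given in~\cite{AG}. Li, Wang, Hu and Ye~\cite{LWHY} obtained all-node repair with $\ell=r^{\lceil n/(r+1)\rceil}$, where $n=k+r$, over fields of linear size.

\smallskip\noindent\textbf{Lower bounds.}
If helpers must send stored symbols without combining them, the optimal sub-packetization is about $r^{k/r}$~\cite{TWB14,BVK}. For general linear repair, Tamo, Wang and Bruck~\cite{TWB14} reduced the problem to one about subspaces. Goparaju, Tamo and Calderbank~\cite{GTC14} proved $k=O(r\log^2\ell)$, and Alrabiah and Guruswami~\cite{AG} proved $k=O(r\log\ell)$. To our knowledge, theirs is the best published asymptotic bound for $r=2$. Recent work treats other regimes, such as Reed--Solomon codes~\cite{FQXF} and fixed sub-packetization over a fixed field~\cite{ZLH}.

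\smallskip\noindent\textbf{Sources of the ideas.}
Lemma~\ref{lem:growth} tells maps apart by whether they preserve $H_j$. This mechanism underlies both~\cite{GTC14} and~\cite{AG}, and releasing one subspace at a time follows~\cite{AG}. Lemma~\ref{lem:filt} is the Harder--Narasimhan filtration~\cite{HN75}, known for submodular functions as the principal partition~\cite{Fuj80}. What we call balanced spaces are semistable Kronecker modules in the sense of King~\cite{King94}. The last step, which integrates a bound on the number of conflicts, is in the spirit of the occupancy method for independent sets~\cite{DJPR}.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$. All vector spaces are finite-dimensional over a field $\F$. We write $\Lin(Z,Z')$ for the space of linear maps from $Z$ to $Z'$.

\begin{defn}[MSR code]
Let $\ell$ be even. A \emph{$(k+2,k,\ell)$-MSR code} is an $\F$-linear code $C\subseteq(\F^\ell)^{k+2}$ of dimension $k\ell$ with the following two properties. Any $k$ blocks of a codeword determine it. Each of the first $k$ blocks is a linear function of $\ell/2$ linear combinations taken from each of the other $k+1$ blocks.
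\end{defn}

\begin{defn}[MSR subspace family~\cite{AG}]\label{def:family}
Let $V=\F^\ell$ with $\ell\ge2$. Subspaces $H_1,\dots,H_k$ of $V$ form an \emph{$(\ell,2)_\F$-MSR subspace family} if there are invertible maps $\Phi_1,\dots,\Phi_k$ of $V$ such that
\[ V=H_j\oplus\Phi_j(H_j)\quad\text{for all }j,\qquad\quad \Phi_j(H_i)=H_i\quad\text{for all }i\ne j. \]
\end{defn}

\begin{prop}[\cite{TWB14,AG}]\label{prop:reduction}
A $(k+2,k,\ell)$-MSR code over $\F$ yields an $(\ell,2)_\F$-MSR subspace family with $k-1$ members.
\end{prop}

\section{Linear-algebraic setup}

\subsection{The dual family}

Given an MSR subspace family, the annihilators $H_j^\perp\subseteq V^*$ and the transposes $\Phi_j^\top$ form another one. Indeed $\Phi_j^\top(H_i^\perp)=(\Phi_j^{-1}H_i)^\perp$. This equals $H_i^\perp$ for $i\ne j$. For $i=j$ it is a complement of $H_j^\perp$, because $V=H_j\oplus\Phi_j^{-1}H_j$. We call this the \emph{dual family}. This symmetry is special to $r=2$.

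\subsection{Densities and filtrations}

Let $Z\ne0$. For subspaces $B\subseteq\Lin(Z,Z')$ and $U\subseteq Z$, let $B|_U$ be the space of restrictions to $U$, and let $B^U=\{b\in B: b(U)=0\}$. Thus $\dim B|_U=\dim B-\dim B^U$. For subspaces $N\subseteq\Lin(Z',Z)$ and $W\subseteq Z$, let $N_W=\{f\in N: f(Z')\subseteq W\}$.

\begin{defn}
The \emph{density} of $B$ and the \emph{codensity} of $N$ are
\[ \delta(B)=\min_{0\ne U\subseteq Z}\frac{\dim B|_U}{\dim U},\qquad
\delta^*(N)=\min_{W\subsetneq Z}\frac{\dim N-\dim N_W}{\dim(Z/W)}. \]
We call $B$ \emph{balanced} if $\delta(B)=\dim B/\dim Z$, and $N$ \emph{balanced} if $\delta^*(N)=\dim N/\dim Z$.
\end{defn}

Note that $\delta^*(N)$ is the density of the space $N^\top$ of transposes. Taking $U$ to be a line gives $\delta(B)\le\dim Z'$, and likewise $\delta^*(N)\le\dim Z'$. Restricting to a nonzero subspace of $Z$ cannot lower the density. Projecting onto a nonzero quotient of $Z$ cannot lower the codensity. If $B$ and $N$ are balanced, then for all $U,W\subseteq Z$,
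\begin{equation}\label{eq:balanced}
\dim B^U\le\delta(B)\dim(Z/U),\qquad \dim N_W\le\delta^*(N)\dim W .
\end{equation}

\begin{lemma}\label{lem:filt}
Let $B$ and $N$ be as above.
\begin{enumerate}
\item There are subspaces $0=U_0\subsetneq\dots\subsetneq U_m=Z$ and numbers $\delta(B)=s_1\le\dots\le s_m$ with the following properties for each $\alpha\in[m]$. The space $B^{U_{\alpha-1}}$, viewed as maps on $Z/U_{\alpha-1}$, has density $s_\alpha$, and
\[ \dim B|_{U_\alpha}=\sum_{\gamma\le\alpha}s_\gamma\dim(U_\gamma/U_{\gamma-1}). \]
\item There are subspaces $Z=W_0\supsetneq\dots\supsetneq W_n=0$ and numbers $\delta^*(N)=t_1\le\dots\le t_n$ such that $N_{W_{\beta-1}}$, viewed as maps into $W_{\beta-1}$, has codensity $t_\beta$ for each $\beta\in[n]$, and
\[ \dim N=\sum_\beta t_\beta\dim(W_{\beta-1}/W_\beta). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $U_{\alpha-1}\ne Z$, let $s_\alpha$ be the density of $B^{U_{\alpha-1}}$ on $Z/U_{\alpha-1}$, and let $U_\alpha/U_{\alpha-1}$ attain it. For every $U\supseteq U_{\alpha-1}$ we have
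\[ \dim B|_U=\dim B|_{U_{\alpha-1}}+\dim B^{U_{\alpha-1}}|_U . \]
Taking $U=U_\alpha$ gives the dimension formula. Taking $U=U_{\alpha+1}$ shows that $s_\alpha$ is at most a weighted mean of $s_\alpha$ and $s_{\alpha+1}$ with positive weights, so $s_\alpha\le s_{\alpha+1}$. For the second part, apply the first to $N^\top$ and take annihilators.
\end{proof}

\section{Limitation of MSR subspace families}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:reduction} and the next theorem.

\begin{theorem}\label{thm:family}
An $(\ell,2)_\F$-MSR subspace family has at most $c\log\ell$ members, where
\[ c=2\exp\left(\int_0^1\frac{dz}{z+\log(3-z)}\right)<\frac72 . \]
\end{theorem}

Fix a family $H_1,\dots,H_k$ in $V$ with maps $\Phi_1,\dots,\Phi_k$.

\begin{defn}[Bridge]
Let $T\subseteq[k]$. A \emph{$T$-bridge} $(X,A,N)$ consists of a space $X\ne0$ and subspaces $A\subseteq\Lin(X,V)$ and $N\subseteq\Lin(V,X)$ such that
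\[ af(H_j)\subseteq H_j\qquad\text{for all }a\in A,\ f\in N,\ j\in T. \]
Its \emph{value} is $\delta(A)\,\delta^*(N)$. It is \emph{balanced} if both $A$ and $N$ are. Let $\val(T)$ be the supremum of the values of all $T$-bridges, and put
\[ G(T)=\log\big(\ell^2\val(T)\big). \]
\end{defn}

Every bridge has value at most $\ell^2$. Taking $X=V$, with $A$ and $N$ spanned by the identity, gives value $\ell^{-2}$. Therefore
\begin{equation}\label{eq:range}
0\le G(T)\le4\log\ell .
\end{equation}
If $(X,A,N)$ is a $T$-bridge, then $(X^*,N^\top,A^\top)$ is a $T$-bridge of the same value for the dual family. So the two families have the same function $\val$.

\begin{lemma}\label{lem:cell}
Let $(X,A,N)$ be a $T$-bridge, and let $U,W\subseteq X$ be subspaces with $W\not\subseteq U$. Suppose that $A^U$ has density $s$ on $X/U$, and that $N_W$ has codensity $t$ as a space of maps into $W$. Then $W/(W\cap U)$ carries a $T$-bridge of value at least $st$.

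Moreover, $\val(T)$ is the supremum of the values of balanced $T$-bridges.
\end{lemma}

\begin{proof}
The nonzero space $X'=W/(W\cap U)$ is both a subspace of $X/U$ and a quotient of $W$. So $A^U$ induces a space of maps $X'\to V$ of density at least $s$, and $N_W$ induces a space of maps $V\to X'$ of codensity at least $t$. A product of induced maps equals the product of the original maps, so this is a $T$-bridge.

For the second claim, fix an attained value $w$. Among bridges of value at least $w$, take one with $\dim X$ minimal. If $A$ is not balanced, its filtration in Lemma~\ref{lem:filt} has $m\ge2$. Then $U=U_{m-1}$ and $W=X$ give a smaller bridge of value at least $w$, a contradiction. The argument for $N$ is dual.
\end{proof}

\subsection{Releasing one subspace}

\begin{lemma}\label{lem:growth}
Let $B\subseteq\Lin(Z,V)$ and $Y\subseteq Z$ be subspaces with $b(Y)\subseteq H_j$ for all $b\in B$. Put $B^+=B+\Phi_jB$. Then for every subspace $U\subseteq Z$,
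\[ \dim B^+|_U\ \ge\ \dim B|_U+\dim B|_{U\cap Y}. \]
\end{lemma}

\begin{proof}
Restrict each element of $B^+|_U$ to $U\cap Y$ and reduce its values modulo $H_j$. This linear operation kills $B|_U$. On $(\Phi_jB)|_U$ it has rank $\dim B|_{U\cap Y}$, because $\Phi_j$ induces an injection $H_j\to V/H_j$.
\end{proof}

Now let $(X,A,N)$ be a balanced $T$-bridge of positive value. Write $\sigma=\delta(A)$ and $\sigma^*=\delta^*(N)$. For $j\in T$, let $X_j$ be the span of the subspaces $f(H_j)$ with $f\in N$. Then $N$ maps $H_j$ into $X_j$, and $A$ maps $X_j$ into $H_j$. Define
\[ p_j=\frac{\dim A^{X_j}}{\dim A},\qquad q_j=\frac{\dim N_{X_j}}{\dim N}. \]
By~\eqref{eq:balanced}, $p_j\le\dim(X/X_j)/\dim X$ and $q_j\le\dim X_j/\dim X$. Hence
\begin{equation}\label{eq:pq}
p_j+q_j\le1 .
\end{equation}

\begin{lemma}\label{lem:step}
For every $j\in T$, we have $\val(T\setminus\{j\})\ge(3-p_j-q_j)\,\sigma\sigma^*$.
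\end{lemma}

\begin{proof}
Put $A^+=A+\Phi_jA$ and $N^+=N+N\Phi_j$. Since $\Phi_j$ preserves the other subspaces, $(X,A^+,N^+)$ is a $(T\setminus\{j\})$-bridge. Apply Lemma~\ref{lem:growth} to $A$ with $Y=X_j$, and in the dual family to $N^\top$ with $Y=X_j^\perp$. This gives
\[ \dim A^+\ge(2-p_j)\,\sigma\dim X,\qquad \dim N^+\ge(2-q_j)\,\sigma^*\dim X . \]

Take the filtrations $(U_\alpha,s_\alpha)$ of $A^+$ and $(W_\beta,t_\beta)$ of $N^+$ from Lemma~\ref{lem:filt}. Since $A\subseteq A^+$ and $N\subseteq N^+$, every $s_\alpha$ is at least $\sigma$ and every $t_\beta$ is at least $\sigma^*$. Any two chains of subspaces have a common adapted basis. So choose a basis of $X$ such that each $U_\alpha$ and each $W_\beta$ is spanned by part of it. For a basis vector $x$ with $x\in U_\alpha\setminus U_{\alpha-1}$ and $x\in W_{\beta-1}\setminus W_\beta$, put $s(x)=s_\alpha/\sigma$ and $t(x)=t_\beta/\sigma^*$.

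The average of $s(x)$ over the basis is $\dim A^+/(\sigma\dim X)$, and the average of $t(x)$ is $\dim N^+/(\sigma^*\dim X)$. So some $x$ has $s(x)+t(x)\ge4-p_j-q_j$. Both summands are at least $1$, and therefore
\[ s(x)\,t(x)\ \ge\ s(x)+t(x)-1\ \ge\ 3-p_j-q_j . \]
For the indices $\alpha,\beta$ of this vector we have $x\in W_{\beta-1}\setminus U_{\alpha-1}$. Lemma~\ref{lem:cell} with $U=U_{\alpha-1}$ and $W=W_{\beta-1}$ completes the proof.
\end{proof}

\subsection{Bounding the slow steps}

We next bound $\sum_j(p_j+q_j)$. The first ingredient is an inequality for maps into $V$ alone.

\begin{lemma}\label{lem:oneside}
Let $Z\ne0$ have subspaces $Z_j$ for $j\in T$. Let $B\subseteq\Lin(Z,V)$ have density at least $\tau>0$, and suppose $b(Z_j)\subseteq H_j$ for all $b\in B$ and $j\in T$. Then
\[ \sum_{j\in T}\frac{\dim Z_j}{\dim Z}\ \le\ \log\frac{\ell}{\tau}. \]
\end{lemma}

\begin{proof}
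We use induction on $|T|$. For $T=\emptyset$ the claim is $\tau\le\ell$, which holds. Otherwise fix $j\in T$, and let $(U_\alpha,s_\alpha)_{\alpha\in[m]}$ be the filtration of $B^+=B+\Phi_jB$. Put $n_\alpha=\dim(U_\alpha/U_{\alpha-1})$. For $i\in T$, let $y_{i,\alpha}$ be the dimension of the image of $Z_i\cap U_\alpha$ in $U_\alpha/U_{\alpha-1}$. Then $\sum_\alpha y_{i,\alpha}=\dim Z_i$.

The maps of $B^+$ that kill $U_{\alpha-1}$ induce a space of density at least $s_\alpha\ge\tau$ on $U_\alpha/U_{\alpha-1}$. For $i\ne j$ they send the image of $Z_i\cap U_\alpha$ into $H_i$. Applying the induction hypothesis to each quotient and summing gives
\begin{equation}\label{eq:ind}
\sum_{i\in T\setminus\{j\}}\dim Z_i\ \le\ \sum_\alpha n_\alpha\log\frac{\ell}{s_\alpha}.
\end{equation}

Put $e_\alpha=\tau(1+y_{j,\alpha}/n_\alpha)$ and $D_\alpha=\sum_{\gamma\le\alpha}n_\gamma(e_\gamma-s_\gamma)$. By Lemma~\ref{lem:growth},
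\[ \sum_{\gamma\le\alpha}n_\gamma s_\gamma=\dim B^+|_{U_\alpha}\ \ge\ \tau\dim U_\alpha+\tau\dim(U_\alpha\cap Z_j)=\sum_{\gamma\le\alpha}n_\gamma e_\gamma , \]
so $D_\alpha\le0$. Use $\ln x\le x-1$ and sum by parts, with the convention $1/s_{m+1}=0$:
\[ \sum_\alpha n_\alpha\ln\frac{e_\alpha}{s_\alpha}\ \le\ \sum_\alpha\frac{n_\alpha(e_\alpha-s_\alpha)}{s_\alpha}\ =\ \sum_\alpha D_\alpha\left(\frac1{s_\alpha}-\frac1{s_{\alpha+1}}\right)\ \le\ 0 . \]
Since $\log(1+x)\ge x$ on $[0,1]$, it follows that
\[ \sum_\alpha n_\alpha\log s_\alpha\ \ge\ \sum_\alpha n_\alpha\log e_\alpha\ \ge\ (\dim Z)\log\tau+\dim Z_j . \]
Substituting this into~\eqref{eq:ind} finishes the induction.
\end{proof}

We will apply this lemma with $Z=N$, so that the maps of the bridge become vectors. The required density bound comes from factoring the products $af$ in a second way.

\begin{lemma}\label{lem:swap}
Let $(X,A,N)$ be a balanced $T$-bridge of positive value, with $\sigma=\delta(A)$ and $\sigma^*=\delta^*(N)$. For $a\in A$ and $v\in V$, define $\kappa_{a,v}\in\Lin(N,V)$ by $\kappa_{a,v}(f)=af(v)$. Let $K$ be the span of these maps. Then
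\[ \delta(K)^2\ \ge\ \frac{\sigma}{\sigma^*\val(T)}. \]
\end{lemma}

\begin{proof}
Put $\tau=\delta(K)$. Since $\sigma>0$, no nonzero vector of $X$ is killed by all of $A$, so $\tau>0$. Choose a nonzero subspace $N'\subseteq N$ that attains the density, and let $K'=K|_{N'}$. Thus $\dim K'=\tau\dim N'$. For $f\in N'$ and $a\in A$, define
\[ e_f:K'\to V,\quad \kappa\mapsto\kappa(f),\qquad\qquad g_a:V\to K',\quad v\mapsto\kappa_{a,v}|_{N'} . \]
Let $E=\{e_f:f\in N'\}$ and $M=\{g_a:a\in A\}$. Since $e_f\,g_a=af$, the triple $(K',E,M)$ is a $T$-bridge.

We first show that $\delta(E)\ge1/\tau$. Given a subspace $U\subseteq K'$, let $N''=\{f\in N':e_f(U)=0\}$. Then $\dim E|_U=\dim N'-\dim N''$. The space $U$ lies in the kernel of the surjective restriction map $K'\to K|_{N''}$, and $\dim K|_{N''}\ge\tau\dim N''$. Hence
\[ \dim U\ \le\ \tau\dim N'-\tau\dim N''\ =\ \tau\dim E|_U . \]

Next we bound $\dim M$. Let $W\subseteq X$ be the span of the images of the maps in $N'$. We have $g_a=0$ exactly when $a(W)=0$. So $\dim M=\dim A|_W\ge\sigma\dim W$. Also $N'\subseteq N_W$, so~\eqref{eq:balanced} gives $\dim N'\le\sigma^*\dim W$. Therefore
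\[ \frac{\dim M}{\dim K'}\ \ge\ \frac{\sigma\dim N'}{\sigma^*\dim K'}\ =\ \frac{\sigma}{\sigma^*\tau}. \]

In the filtration $(W_\beta,t_\beta)$ of $M$, the largest number $t_n$ is at least the mean $\dim M/\dim K'$. Apply Lemma~\ref{lem:cell} to $(K',E,M)$ with the subspaces $0$ and $W_{n-1}$. We get $\val(T)\ge t_n/\tau\ge\sigma/(\sigma^*\tau^2)$.
\end{proof}

\begin{corollary}\label{cor:conflict}
Every balanced $T$-bridge of positive value satisfies $\sum_{j\in T}(p_j+q_j)\le G(T)$.
\end{corollary}

\begin{proof}
If $f\in N_{X_j}$, then $af(v)\in a(X_j)\subseteq H_j$ for all $a\in A$ and $v\in V$. So $K$ maps $N_{X_j}$ into $H_j$. Lemma~\ref{lem:oneside}, with $Z=N$, $Z_j=N_{X_j}$ and $B=K$, combines with Lemma~\ref{lem:swap} to give
\[ \sum_{j\in T}q_j\ \le\ \log\ell+\frac12\log\frac{\sigma^*\val(T)}{\sigma}. \]
The only property of $X_j$ used here is that $A$ maps it into $H_j$. We may therefore repeat the argument for the bridge $(X^*,N^\top,A^\top)$ of the dual family, with $X_j^\perp$ in place of $X_j$. The image of $a^\top$ lies in $X_j^\perp$ exactly when $a(X_j)=0$. So we obtain
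\[ \sum_{j\in T}p_j\ \le\ \log\ell+\frac12\log\frac{\sigma\val(T)}{\sigma^*}. \]
Adding the two inequalities proves the claim.
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:rec}
If $|T|=u\ge1$, then some $j\in T$ satisfies
\[ G(T\setminus\{j\})\ \ge\ G(T)+\log\max\Big\{2,\ 3-\frac{G(T)}{u}\Big\}. \]
\end{lemma}

\begin{proof}
Take a balanced $T$-bridge of value $w>0$. By~\eqref{eq:pq} and Corollary~\ref{cor:conflict}, some $j\in T$ has $p_j+q_j\le\min\{1,G(T)/u\}$. Lemma~\ref{lem:step} then gives
\[ \max_{j\in T}\,\val(T\setminus\{j\})\ \ge\ w\cdot\max\{2,\,3-G(T)/u\}. \]
By Lemma~\ref{lem:cell}, $w$ can be taken arbitrarily close to $\val(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Use Lemma~\ref{lem:rec} to choose sets $[k]=T_k\supset T_{k-1}\supset\dots\supset T_0=\emptyset$ with $|T_u|=u$. For $u\ge1$ put $z_u=G(T_u)/u$. For $z\ge0$ define
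\[ \varphi(z)=z+\log\max\{2,3-z\},\qquad F(z)=\int_0^z\frac{dx}{\varphi(x)} . \]
For $u\ge2$, the lemma says that $z_{u-1}\ge z_u+\varphi(z_u)/(u-1)$. Since $\varphi(z+x)\le\varphi(z)+x$ for $x\ge0$,
\[ F(z_{u-1})-F(z_u)\ \ge\ \int_0^{\varphi(z_u)/(u-1)}\frac{dx}{\varphi(z_u)+x}\ =\ \ln\frac{u}{u-1}. \]
Summing over $u$ and using $z_k\ge0$ gives $F(z_1)\ge\ln k$.

The last step of the chain and~\eqref{eq:range} give $z_1\le G(\emptyset)-1\le4\log\ell-1$. For $z\ge1$ we have $\varphi(z)=z+1$. Hence
\[ \ln k\ \le\ F(4\log\ell-1)\ =\ F(1)+\ln(2\log\ell), \]
which is $k\le c\log\ell$.

It remains to estimate $c$. On $[0,1]$ the function $\varphi$ is positive and concave, so $1/\varphi$ is convex. The trapezoid rule therefore gives an upper bound:
\[ F(1)\ \le\ \frac14\left(\frac1{\log3}+\frac2{\frac12+\log\frac52}+\frac12\right)\ <\ 0.558\ <\ \ln\frac74 . \]
Thus $c=2e^{F(1)}<7/2$.
\end{proof}

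In the three-line example, releasing the lines one at a time produces bridges of values $1/4$, $1$, $2$ and $4$. Compared with this, the proof loses in two places. When $p_j+q_j=0$, Lemma~\ref{lem:step} guarantees a factor of $3$, while the example has $4$. In addition, every step weakens the bound of Corollary~\ref{cor:conflict}, although in the example the steps with factor $2$ make no further subspace slow. Reaching the constant $3$ by this route would require removing both losses.

\appendix
\section{Proof of Theorem~\ref{thm:small}}

The tensor construction in the introduction gives families of size $3\log\ell$; see~\cite{WTB12,AG}. For $\ell=2$ and $\ell=4$, Theorem~\ref{thm:family} gives $k<3.5$ and $k<7$, as required. It remains to rule out a family with $\ell=8$ and $k=10$.

We first improve the opening step. Let $T_9=[9]$, let $X=V$, and let $A=N$ be the span of the identity and $\Phi_{10}$. This is a $T_9$-bridge. For a nonzero subspace $U$, either $\dim A|_U=2$, or $\dim A|_U=1$ and $\Phi_{10}$ acts on $U$ as a scalar. In the second case $U\cap H_{10}=0$, so $\dim U\le\ell/2$. Thus $\delta(A)\ge2/\ell$. The same argument in the dual family gives $\delta^*(N)\ge2/\ell$. Hence $G(T_9)\ge2$.

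For each $u\ge1$, the function $g\mapsto g+\log\max\{2,3-g/u\}$ is increasing. So Lemma~\ref{lem:rec} provides sets $T_8\supset T_7\supset T_6$, with $|T_u|=u$, such that
\begin{align*}
G(T_8)&\ge 2+\log(3-2/9)>3.47,\\
G(T_7)&\ge 3.47+\log(3-3.47/8)>4.82,\\
G(T_6)&\ge 4.82+\log(3-4.82/7)>6.02 .
\end{align*}
Each of the six remaining steps adds at least $1$. So $G(\emptyset)>12=4\log 8$, contradicting~\eqref{eq:range}. \qed

\end{document}
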